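# Approximation of valuations by valuations with finitely generated associated graded rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how far an arbitrary valuation $\nu$ dominating a local ring $R$ is from having a finitely generated associated graded ring ${\rm gr}_\nu(R)$. The known finiteness theorems for general valuations require blowing up $R$. Here we keep $R$ fixed and move the valuation.

Our main result (Theorem 1.4) applies to a smooth point, or a normal isolated singularity, of any dimension over $\overline{\mathbb F}_p$. Every rank one Abhyankar valuation agrees on all of $R$, up to a factor arbitrarily close to 1, with a valuation whose associated graded ring is a finitely generated semigroup algebra. Every rank one valuation is an increasing limit of such valuations. This gives a form of MacLane's approximation theorem in all dimensions.

The essential step (Theorem 1.5) approximates a divisorial valuation uniformly by the unique Rees valuation of a parameter ideal. Its proof rests on a De Giorgi iteration on the dual graph of a blowup.

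## 1. Introduction

Let $R$ be a Noetherian local domain and let $\nu$ be a real valued valuation dominating $R$. Write $\mathcal P_\lambda(\nu)$ and $\mathcal P^+_\lambda(\nu)$ for the ideals of elements of $R$ of value $\ge\lambda$ and $>\lambda$. Following Teissier [T1], set
$$
{\rm gr}_\nu(R)=\bigoplus_\lambda \mathcal P_\lambda(\nu)/\mathcal P^+_\lambda(\nu).
$$
When this ring is finitely generated and has the dimension of $R$, it is a degeneration of $R$ to a cone. Finiteness is usually obtained by changing $R$. Teissier [T2] obtains it for rational Abhyankar valuations after a blowup. Cutkosky [C3] shows that in a finite extension of function fields of characteristic zero, the extension of associated graded rings becomes finite after a blowup. We are interested in the original ring.

**Question 1.1.** For which $\nu$ is ${\rm gr}_\nu(R)$ finitely generated?

In dimension two there are many such valuations. At a smooth point every divisorial valuation has this property, and every rank one valuation is an increasing limit of divisorial ones. This is the theory of approximants of MacLane [M], developed in [Sp] and [FJ]. Divisorial valuations also have finitely generated graded rings on every normal surface over $\overline{\mathbb F}_p$ ([Ar], [G]).

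In higher dimensions finite generation is known for special valuations, such as the minimizer of the normalized volume of a klt singularity [XZ]. It can fail for a divisorial valuation at a smooth complex point [Kü]. It also fails over $\overline{\mathbb F}_p$, as the following version of a construction from [C1] shows.

**Example 1.2.** Let $V$ be the square of an elliptic curve over an algebraically closed field, with fibers $F_1,F_2$ and diagonal $\Delta$. Let $L=F_1+F_2$, and let $C\in|3(F_1+2F_2+\Delta)|$ be a smooth curve. Let $R$ be the local ring at the vertex of $\bigoplus_j H^0(V,jL)$, and put $\nu(\sum g_j)=\min\{j+{\rm ord}_C(g_j)\}$.

Then $\nu$ is divisorial and ${\rm gr}_\nu(R)$ is bigraded by $j$ and ${\rm ord}_C$. The supremum of the slopes ${\rm ord}_C(g_j)/j$ is the largest $t$ such that $L-tC$ is nef, which is $(5-\sqrt5)/30$. This is irrational, so ${\rm gr}_\nu(R)$ is not finitely generated.

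We can therefore only hope to approximate $\nu$. Matching finitely many values is too weak a requirement. A discrete valuation given by a transcendental arc has a finitely generated graded ring, but that ring has dimension one and retains little of $R$. We ask for inequalities that hold on the whole ring.

**Question 1.3.** Is every rank one valuation an increasing limit of valuations with finitely generated associated graded rings? If the valuation is Abhyankar, can the approximation be made uniform?

Call a real valued valuation $\omega$ dominating $R$ *toric* if it has rational rank $\dim R$ and ${\rm gr}_\omega(R)$ is the algebra of a finitely generated semigroup. We prove the following theorem in Section 7.

**Theorem 1.4.** *Let $R$ be the local ring of a closed point on a normal variety of dimension $n\ge3$ over $\overline{\mathbb F}_p$, which is either a smooth point or an isolated singularity. Let $\nu$ be a real valued valuation dominating $R$.*

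1. *If $\nu$ is an Abhyankar valuation and $\varepsilon>0$, then there is a toric valuation $\omega$ such that*
$$
(1-\varepsilon)\nu(g)\le\omega(g)\le\nu(g)\quad\text{for all }0\ne g\in R.
$$
2. *For arbitrary $\nu$, there are toric valuations $\omega_j$ such that $\omega_1(g)\le\omega_2(g)\le\cdots$ and $\lim_j\omega_j(g)=\nu(g)$ for all $0\ne g\in R$.*

We deduce it from the next theorem, which is proved in Section 6.

**Theorem 1.5.** *Let $R$ be as in Theorem 1.4, let $\nu$ be a divisorial valuation dominating $R$, and let $\varepsilon>0$. Then there is an ideal $\mathfrak q$, generated by a system of parameters, which has exactly one Rees valuation $\omega$, and $\omega$ can be normalized so that*
$$
\nu(g)\le\omega(g)\le(1+\varepsilon)\nu(g)\quad\text{for all }0\ne g\in R.
$$
*The ring ${\rm gr}_\omega(R)$ is finitely generated.*

With $\alpha=\omega(\mathfrak q)$, the theorem gives
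$$
\mathcal P_{j\alpha}(\nu)\subset\overline{\mathfrak q^{\,j}}\subset \mathcal P_{j\alpha/(1+\varepsilon)}(\nu)\quad\text{for all }j.
$$
Ein, Lazarsfeld and Smith [ELS] approximate Abhyankar valuation ideals by the powers of a single ideal. That ideal may have many Rees valuations, far from $\nu$, so its powers do not define a valuation. Removing these Rees valuations is the main difficulty in our proof.

The proof also gives a counterpart of the theorem of [C3], in which a small change of the valuation replaces the blowup.

**Proposition 1.6.** *In Theorem 1.5, let $K^*$ be a finite extension of the quotient field of $R$, and let $S$ be the integral closure of $R$ in $K^*$. Suppose that $\nu$ has a unique extension $\nu^*$ to $K^*$, with separable residue field extension. Then $\omega$ can be chosen to have a unique extension $\omega^*$. For this choice, $\nu^*\le\omega^*\le(1+\varepsilon)\nu^*$ on $S$, and ${\rm gr}_{\omega^*}(S)$ is a finite ${\rm gr}_\omega(R)$-module.*

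Some restriction on the ground field is necessary when singularities are allowed. Cutkosky [C2] gives a complete normal two dimensional local domain in which every ideal primary to the maximal ideal has at least two Rees valuations. We do not settle Question 1.3 for smooth points over other fields, or for non-isolated singularities.

We now outline the proof of Theorem 1.5. The Rees valuations of $\mathcal P_\lambda(\nu)$ other than $\nu$ account for a vanishing fraction of its multiplicity as $\lambda$ grows. We cancel their contribution by solving a Dirichlet problem on the dual graph of a blowup. The solution has to be small at every vertex, although the graph varies with $\lambda$ and has very weak edges. We obtain this bound (Proposition 5.1) by using valuation ideals of all intermediate sizes to define the conductances. General hypersurfaces then cut the exceptional fiber down to a curve. On that curve the corrected divisor is semiample, since the ground field is $\overline{\mathbb F}_p$, and this produces $\mathfrak q$.

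Several ingredients are taken from earlier work. We view mixed multiplicities as measures on valuations, in the spirit of [BdFF]. Lemma 4.1 is a Frobenius version of the argument of [ELS]; compare [Ta]. Section 5 combines Picone's inequality with De Giorgi's level set method, whose use for Monge–Ampère equations goes back to Kołodziej [Ko]. Section 6 relies on the semiampleness theorems of Keel [Ke] and of Cascini and Tanaka [CT]. The flag in Lemma 7.1 is chosen as in [AKL]. We use alterations, and do not need resolution of singularities.

## 2. Notation

From now on $k=\overline{\mathbb F}_p$, and $Y$ is a normal affine $k$-variety of dimension $n\ge3$ which is smooth outside a closed point $y$. We put $R=\mathcal O_{Y,y}$, with maximal ideal $\mathfrak m$ and quotient field $K$. We identify $\mathfrak m$-primary ideals with ideal sheaves on $Y$.

A *valuation* means a real valued valuation of $K$ dominating $R$. We write $v\le v'$ if this inequality holds on $R$, and $v(I)$ for the minimum of $v$ on an ideal $I$. A valuation is *Abhyankar* if its rational rank and the transcendence degree of its residue field add up to $n$. It is *divisorial* if it is a positive multiple of the order of vanishing along a prime divisor on a normal variety birational to $Y$.

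If $\omega_1,\dots,\omega_e$ are the Rees valuations of an $\mathfrak m$-primary ideal $\mathfrak a$, then $\overline{\mathfrak a^j}$ consists of the $g\in R$ with $\omega_i(g)\ge j\,\omega_i(\mathfrak a)$ for all $i$ ([HS], Chapter 10).

Since $R$ is analytically irreducible, Izumi's theorem [Re] applies. For each divisorial $\nu$ there is $c_1>0$ such that
$$
c_1\,\nu(g)\le v(g)/v(\mathfrak m)\quad\text{for all }g\in R\text{ and all valuations }v. \tag{1}
$$

**Lemma 2.1.** *Suppose that an $\mathfrak m$-primary ideal $\mathfrak a$ has a single Rees valuation $\omega$. Then ${\rm gr}_\omega(R)$ is finitely generated, and $\omega/\omega(\mathfrak a)\le v/v(\mathfrak a)$ for every valuation $v$.*

*Proof.* Normalize $\omega$ to have value group $\mathbb Z$ and put $\alpha=\omega(\mathfrak a)$. For $0\ne g\in R$ we have $g^\alpha\in\overline{\mathfrak a^{\omega(g)}}$, which gives the inequality. It also shows that $\bigoplus_{\lambda\ge0}\mathcal P_\lambda(\omega)T^\lambda\subset K(T)$ is integral over the excellent domain $R[\mathfrak aT^\alpha]$. It is thus a finite module over this domain, and ${\rm gr}_\omega(R)$ is a quotient of it. $\square$

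A *model* is a normal $\mathbb Q$-factorial variety $X$, projective and birational over $Y$, such that $\mathfrak m\mathcal O_X$ is invertible.

**Lemma 2.2.** *Given a divisorial valuation $\nu$ and finitely many $\mathfrak m$-primary ideals, there is a model on which the ideals are invertible and the center of $\nu$ is a divisor.*

*Proof.* Choose a normal blowup $Y_1$ of $Y$ on which $\mathfrak m$ and the given ideals are invertible and the center of $\nu$ is a divisor. By Theorem 7.3 and Corollary 7.4 of [dJ], there is a projective, purely inseparable alteration $X_1\to Y_1$ such that $X_1$ is the quotient of a smooth variety by a finite group. In particular $X_1$ is normal and $\mathbb Q$-factorial.

Choose a power $q$ of $p$ with $k(X_1)^q\subset K$. Let $X$ have the topological space of $X_1$ and structure sheaf $\mathcal O_{X_1}\cap K$. This is the normalization in $K$ of a Frobenius image of $X_1$, and it is projective and birational over $Y_1$. If $g$ is a local equation of a multiple of a prime divisor on $X_1$, then $g^q$ is one on $X$. Thus $X$ is $\mathbb Q$-factorial. $\square$

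## 3. Intersection numbers and Dirichlet forms on a model

Fix a model $X$. Write $\mathfrak m\mathcal O_X=\mathcal O_X(-\sum_i b_iE_i)$, where the prime divisors $E_i$ are the components of the reduced fiber $X_0$ over $y$. To a real function $u$ on the set of indices $i$, we associate the divisor
$$
D_u=\sum_i b_i\,u(i)E_i .
$$
We call $u$ *nef* if $-D_u$ is nef on $X_0$. For functions $u_1,\dots,u_{n-1}$, define
$$
\langle u_1,\dots,u_{n-1}\rangle(i)=b_i\,\big((-D_{u_1})\cdots(-D_{u_{n-1}})\cdot E_i\big).
$$
This expression is symmetric and multilinear, and it is nonnegative when all the $u_j$ are nef. An exponent inside the brackets denotes repetition.

Suppose that $I$ is $\mathfrak m$-primary and $I\mathcal O_X$ is invertible. Then $u_I(i)={\rm ord}_{E_i}(I)/b_i$ is nef, and in particular the constant function $1=u_{\mathfrak m}$ is nef. The number $\langle u_I^{n-1}\rangle(i)$ is an integer. It is positive exactly when $E_i$ is not contracted on the normalized blowup of $I$, that is, when ${\rm ord}_{E_i}$ is a Rees valuation of $I$. By the projection formula it depends only on $I$ and ${\rm ord}_{E_i}$. By [Ra], the multiplicity of $I$ is
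$$
e(I)=\sum_i u_I(i)\,\langle u_I^{n-1}\rangle(i). \tag{2}
$$

Let $T=(u_1,\dots,u_{n-2})$ be a list of nef functions, and set $\Delta_Tu=\langle T,u\rangle$. Define
$$
\kappa_i=\langle T,1\rangle(i),\qquad c_{ij}=b_ib_j\big((-D_{u_1})\cdots(-D_{u_{n-2}})\cdot E_j\cdot E_i\big)\quad(i\ne j).
$$
Then $\kappa_i\ge0$ and $c_{ij}=c_{ji}\ge0$. Since $-D_u=-u(i)D_1+\sum_jb_j(u(i)-u(j))E_j$, we have
$$
\Delta_Tu(i)=\kappa_iu(i)+\sum_{j\ne i}c_{ij}\big(u(i)-u(j)\big).
$$
The associated symmetric form is
$$
\mathcal E_T(\psi,u)=\sum_i\psi(i)\Delta_Tu(i)=\sum_i\kappa_i\psi(i)u(i)+\sum_{i<j}c_{ij}\big(\psi(i)-\psi(j)\big)\big(u(i)-u(j)\big). \tag{3}
$$
We write $\mathcal E_T(\psi)=\mathcal E_T(\psi,\psi)$. Adding a nef function to an entry of $T$ does not decrease any $\kappa_i$ or $c_{ij}$, so it does not decrease $\mathcal E_T(\psi)$.

**Lemma 3.1** (Picone's inequality). *If $g$ is a positive function, then for every function $\psi$,*
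$$
\sum_i\psi(i)^2\,\frac{\Delta_Tg(i)}{g(i)}\le\mathcal E_T(\psi).
$$

*Proof.* The left side is $\mathcal E_T(\psi^2/g,g)$. Compare the terms of (3), using
$$
\Big(\frac{x^2}{a}-\frac{x'^2}{a'}\Big)(a-a')=(x-x')^2-aa'\Big(\frac xa-\frac{x'}{a'}\Big)^2\qquad(a,a'>0).\qquad\square
$$

We next set up the Dirichlet problem relative to a distinguished index $0$. Let $\Omega$ be the set of indices that are joined, by a chain of edges with $c_{ij}>0$, either to $0$ or to an index with $\kappa_i>0$. Let $\mathcal F$ be the space of functions supported on $\Omega\setminus\{0\}$.

By (3), $\mathcal E_T$ is positive definite on $\mathcal F$. Hence for each function $\sigma$ there is a unique $\mathcal G\sigma\in\mathcal F$ such that $\Delta_T\mathcal G\sigma=\sigma$ on $\Omega\setminus\{0\}$. It is rational valued if $T$ and $\sigma$ are.

**Lemma 3.2.**

1. *If $\sigma\ge0$ then $\mathcal G\sigma\ge0$. If $g\ge0$ then $\mathcal G\Delta_Tg\le g$.*
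2. *If $g$ is nef and $0\le\sigma\le\Delta_Tg$, then $\Delta_T\mathcal G\sigma(i)=\sigma(i)$ for all $i\ne0$.*

*Proof.* Suppose that $w(0)\ge0$ and $\Delta_Tw\ge0$ on $\Omega\setminus\{0\}$. Let $w_-\in\mathcal F$ equal $\max(-w,0)$ on $\Omega$. By (3),
$$
0\le\mathcal E_T(w_-,w)\le-\mathcal E_T(w_-),
$$
so $w\ge0$ on $\Omega$. Taking $w=\mathcal G\sigma$ and $w=g-\mathcal G\Delta_Tg$ gives 1.

No edge with $c_{ij}>0$ leaves $\Omega$, and $\kappa$ vanishes outside $\Omega$. Thus $\sum_{i\notin\Omega}\Delta_Tg(i)=0$. If $g$ is nef, then each term vanishes, so $\sigma=0=\Delta_T\mathcal G\sigma$ outside $\Omega$. This gives 2. $\square$

## 4. Some basic results on valuation ideals

In Sections 4, 5 and 6, $\nu$ is a divisorial valuation with value group $\mathbb Z$, and $\mathcal P_\lambda=\mathcal P_\lambda(\nu)$. All our models contain the center of $\nu$ as a divisor $E=E_0$. On a model where $\mathcal P_{p^r}$ is invertible, define the nef function
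$$
\varphi_r=p^{-r}u_{\mathcal P_{p^r}}.
$$
By (1) and the inclusion $\mathfrak m^\lambda\subset\mathcal P_\lambda$,
$$
c_1\le\varphi_r\le1. \tag{4}
$$
Integrality of intersection numbers gives
$$
\langle\varphi_r^{n-1}\rangle(i)\in p^{-r(n-1)}\,\mathbb Z_{\ge0}\quad\text{for all }i. \tag{5}
$$

**Lemma 4.1.** *There is a constant $c_2>0$, independent of the model, such that $0\le\varphi_r-\varphi_\ell\le c_2p^{-r}$ whenever $r\le\ell$.*

*Proof.* The finite $R$-module $R^{1/p}$ is locally free away from $\mathfrak m$. Hence there is $N_1$ such that $\mathfrak m^{N_1}$ annihilates the cokernel of
$$
{\rm Hom}_R(R^{1/p},R)\otimes_RR^{1/p}\to{\rm End}_R(R^{1/p}).
$$
So for $a\in\mathfrak m^{N_1}$ and $g\in R$ we can write $ag^{1/p}=\sum_j\Phi_j(g^{1/p})e_j$, with $\Phi_j\in{\rm Hom}_R(R^{1/p},R)$ and $e_j\in R^{1/p}$.

Let $V$ be the valuation ring of $\nu$, with uniformizer $t$. It is essentially of finite type over $k$, so $V^{1/p}$ is a finite $V$-module. As ${\rm Hom}_R(R^{1/p},R)$ is finitely generated, there is $N_2\ge1$ such that the $K$-linear extension of every $\Phi$ in this module maps $V^{1/p}$ into $t^{-N_2}V$.

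If $g\in\mathcal P_{p\lambda}$, it follows that $\nu(\Phi(g^{1/p}))\ge\lambda-N_2$. Therefore
$$
\mathfrak m^{N_1+N_2}g^{1/p}\subset\mathcal P_\lambda R^{1/p}.
$$
Together with $\mathcal P_\lambda^p\subset\mathcal P_{p\lambda}$, this gives for every valuation $v$
$$
0\le v(\mathcal P_\lambda)-\tfrac1p\,v(\mathcal P_{p\lambda})\le(N_1+N_2)\,v(\mathfrak m).
$$
Divide by $\lambda v(\mathfrak m)$ and sum over $\lambda=p^r,\dots,p^{\ell-1}$. We may take $c_2=2(N_1+N_2)$. $\square$

This is the only place where we use that the singularity is isolated. Now put
$$
\delta_r=\sum_{i\ne0}\langle\varphi_r^{n-1}\rangle(i).
$$
This number does not depend on the model. It measures the Rees valuations of $\mathcal P_{p^r}$ other than $\nu$.

**Lemma 4.2.** *For all large $\lambda$, generators of $\mathcal P_\lambda$ define a map which is birational on $E$. Further, $\lim_{r\to\infty}\delta_r=0$.*

*Proof.* Let $W_\lambda\subset k(E)$ be the space of residues of the elements $g/t^\lambda$ with $g\in\mathcal P_\lambda$, so that $W_\lambda\cong\mathcal P_\lambda/\mathcal P_{\lambda+1}$. On a fixed model write ${\rm div}(t)=E+F$. Choose a Cartier divisor $B$ on the normalization $\overline E$ of $E$ with $B\ge F|_{\overline E}$. Then the spaces $W_\lambda\subset H^0(\overline E,\lambda B)$ form a graded linear series.

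Since $K$ is the quotient field of $R$, we have $W_\lambda\ne0$ for all large $\lambda$, and each element of $k(E)$ is a ratio of two elements of some $W_\lambda$. Thus $W_\lambda$ defines a birational map for all large $\lambda$.

We use three results of Lazarsfeld and Mustață, Theorems 2.13, 3.5 and 3.8 of [LM]. Their conclusions are unaffected by extending the algebraically closed ground field.

- The limit $\upsilon=\lim_\lambda(n-1)!\dim W_\lambda/\lambda^{n-1}$ exists.
- If $W_\lambda^j$ is the span of the $j$-fold products and $d_\lambda=\lim_j(n-1)!\dim W_\lambda^j/j^{n-1}$, then $d_\lambda/\lambda^{n-1}\to\upsilon$.
- We have $\lim_\lambda e(\mathcal P_\lambda)/\lambda^n=\lim_\lambda n!\,\dim_k(R/\mathcal P_\lambda)/\lambda^n$.

The last limit equals $\upsilon$, since $\dim_kR/\mathcal P_\lambda=\sum_{j<\lambda}\dim W_j$.

Let $\lambda=p^r$ be large, and write $\mathcal P_\lambda\mathcal O_X=\mathcal O_X(-D)$ on a suitable model. The space $W_\lambda^j$ embeds in $H^0(E,\mathcal O_E(-jD))$, so $((-D)^{n-1}\cdot E)\ge d_\lambda$. By (2) and (4),
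$$
\frac{e(\mathcal P_\lambda)}{\lambda^n}\ge\frac{d_\lambda}{\lambda^{n-1}}+c_1\delta_r .
$$
Letting $r\to\infty$ gives $\delta_r\to0$. $\square$

## 5. A uniform estimate on the dual graph

**Proposition 5.1.** *Let $0<\varepsilon<1$. There exist a model $X$, an $\mathfrak m$-primary ideal $I$ with $I\mathcal O_X=\mathcal O_X(-H)$, and a Cartier divisor $D$ supported on $X_0$, such that*

1. *$(1-\varepsilon)H\le D\le H$, and $D$ and $H$ have the same coefficient along $E$;*
2. *$((-H)^{n-2}\cdot(-D)\cdot E_i)$ is zero for $i\ne0$ and positive for $i=0$;*
3. *generators of $I$ define a morphism which is birational on $E$.*

*Proof.* For $r\ge1$ put
$$
\rho_r=p^{-rn}r^{-2n},\qquad t_r=(8p)^nc_2\,r^{2n}p^{-r}.
$$
First choose $r_0\ge1$ so large that
$$
\sum_{r\ge r_0}\Big(p^{-r}+t_r+\frac{n-1}{r^2}\Big)\le\varepsilon c_1. \tag{6}
$$
Then use Lemma 4.2 to choose $\ell>r_0$ such that $\delta_\ell<\rho_{r_0}$ and $\mathcal P_{p^\ell}$ is birational on $E$. Let $X$ be a model on which $\mathcal P_{p^r}$ is invertible for $r_0\le r\le\ell$. Define
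$$
\beta=\sum_{r_0\le r<\ell}r^{-2}\varphi_r,\qquad h=\varphi_\ell+\beta,\qquad T=(h,\dots,h).
$$
We write $\Delta$, $\mathcal E$ and $\mathcal G$ for the objects attached to this $T$.

Let $\mu$ equal $\langle\varphi_\ell^{n-1}\rangle$ at the indices $i\ne0$, with $\mu(0)=0$. Then $0\le\mu\le\Delta\varphi_\ell$. Put $z=\mathcal G\mu$. By Lemma 3.2, we have $z\ge0$ and $\Delta z(i)=\mu(i)$ for $i\ne0$. We will show that
$$
z\le\sum_{r\ge r_0}(p^{-r}+t_r). \tag{7}
$$

For $s\ge0$ and $t>0$, define
$$
m(s)=\sum_{z(i)>s}\mu(i),\qquad\psi_{s,t}=\min\Big\{1,\ \frac{\max(z-s,0)}{t}\Big\}.
$$
The function $\psi_{s,t}$ is obtained from $z$ by applying a nondecreasing function with Lipschitz constant $1/t$ which vanishes at zero. Also $\psi_{s,t}(0)=0$. Thus (3) gives
$$
\mathcal E(\psi_{s,t})\le\frac1t\,\mathcal E(\psi_{s,t},z)=\frac1t\sum_i\psi_{s,t}(i)\mu(i)\le\frac{m(s)}t. \tag{8}
$$

**Claim.** *If $r_0\le r<\ell$ and $m(s)<\rho_r$, then $m(s+p^{-r}+t_r)<\rho_{r+1}$.*

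To prove the claim, set
$$
\mu_j=\langle\varphi_\ell^{\,j},\varphi_r^{\,n-1-j}\rangle\quad(0\le j\le n-1),\qquad T_j=(\varphi_\ell^{\,j},\varphi_r^{\,n-2-j})\quad(0\le j\le n-2).
$$
The functions $r^2h-\varphi_r$ and $r^2h-\varphi_\ell$ are nef. Hence for all $j$ and $\psi$,
$$
\mathcal E_{T_j}(\psi)\le r^{2n}\mathcal E(\psi). \tag{9}
$$

We first bound $z$ at the Rees valuations of $\mathcal P_{p^r}$. Apply Lemma 3.1 to $T_0$, with $g=\varphi_r$ and $\psi=\psi_{s,p^{-r}}$. By (4), (8) and (9),
$$
\sum_i\psi(i)^2\mu_0(i)\le r^{2n}p^r\,m(s)<p^{-r(n-1)}.
$$
By (5), $\psi<1$ on the support of $\mu_0$. That is, $z<s'$ on this support, where $s'=s+p^{-r}$.

Now take $\psi=\psi_{s',t_r}$ and put $J_j=\sum_i\psi(i)^2\mu_j(i)$. We have just shown that $J_0=0$. Let $\gamma=c_2p^{-r}$ and $g=2\gamma+\varphi_\ell-\varphi_r$. Lemma 4.1 gives $\gamma\le g\le2\gamma$. Since positive constants are nef,
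$$
\Delta_{T_j}g\ge\mu_{j+1}-\mu_j .
$$
By Lemma 3.1, (8) and (9),
$$
\frac{J_{j+1}}{2\gamma}-\frac{J_j}{\gamma}\le\mathcal E_{T_j}(\psi)\le\frac{r^{2n}m(s)}{t_r}.
$$
Thus $J_{j+1}\le2J_j+2\gamma r^{2n}m(s)/t_r$, and induction on $j$ gives
$$
J_{n-1}\le\frac{2^n\gamma\, r^{2n}m(s)}{t_r}=(4p)^{-n}m(s)<(4p)^{-n}\rho_r\le\rho_{r+1}.
$$
We have $\mu\le\mu_{n-1}$, and $\psi=1$ wherever $z>s'+t_r$. So $m(s'+t_r)\le J_{n-1}$, which proves the claim.

Since $m(0)\le\delta_\ell<\rho_{r_0}$, we can apply the claim successively for $r=r_0,\dots,\ell-1$. We obtain $m(s)<\rho_\ell$ for $s=\sum_{r_0\le r<\ell}(p^{-r}+t_r)$. By (5), this forces $m(s)=0$. Then $\mathcal E(\psi_{s,1})=0$ by (8). As $\psi_{s,1}\in\mathcal F$, it vanishes, so $z\le s$. This proves (7).

Let $u=\mathcal G\Delta h$. By multilinearity,
$$
\Delta h=\langle\varphi_\ell^{n-1}\rangle+\sum_{j=0}^{n-2}\langle h^j,\varphi_\ell^{\,n-2-j},\beta\rangle\le\langle\varphi_\ell^{n-1}\rangle+(n-1)\Delta\beta .
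$$
Lemma 3.2, together with (4), (6) and (7), gives
$$
0\le u\le z+(n-1)\beta\le\varepsilon c_1\le\varepsilon h .
$$
The function $h-u$ is rational valued, agrees with $h$ at $0$, and satisfies $\Delta(h-u)(i)=0$ for $i\ne0$. Since $u\ge0$ and $u(0)=0$, we have $\Delta u(0)\le0$. Hence
$$
\Delta(h-u)(0)\ge\Delta h(0)\ge\langle\varphi_\ell^{n-1}\rangle(0)>0.
$$

For a sufficiently divisible integer $N_0$, the divisor $D=N_0D_{h-u}$ is Cartier, and $N_0h=u_I$ for a product $I$ of positive powers of the ideals $\mathcal P_{p^r}$, $r_0\le r\le\ell$. With $H=N_0D_h$, statements 1 and 2 hold. Statement 3 holds because $\mathcal P_{p^\ell}$ is a factor of $I$. $\square$

## 6. The construction of an ideal with one Rees valuation

We now prove Theorem 1.5 and Proposition 1.6. Fix $0<\varepsilon<\frac12$, and let $X$, $I$, $H$, $D$ be given by Proposition 5.1.

Generators of $I$ define a morphism $\pi$ from $X$ to a projective space. Let $f_1,\dots,f_{n-2}$ be general $k$-linear combinations of these generators. Let $\Gamma$ be their reduced common zero locus on $X_0$, when they are regarded as sections of $\mathcal O_X(-H)$. Put $\Gamma_i=\Gamma\cap E_i$.

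**Lemma 6.1.** *$\Gamma$ is a projective curve and $\Gamma_0$ is irreducible. The divisor $-D$ has positive degree on $\Gamma_0$ and degree zero on every other component of $\Gamma$. Some positive power of $\mathcal O_\Gamma(-D)$ is generated by global sections.*

*Proof.* The set $\Gamma_i$ is the preimage in $E_i$ of a general linear space of codimension $n-2$. There are three cases.

- If $\dim\pi(E_i)<n-2$, then $\Gamma_i$ is empty.
- If $\dim\pi(E_i)=n-1$, then $\Gamma_i$ is an irreducible curve by Bertini's theorem ([J], Théorème 6.10). This is the case for $i=0$.
- If $\dim\pi(E_i)=n-2$, then $\Gamma_i$ is a union of general fibers of $E_i\to\pi(E_i)$. The components of the geometric generic fiber are conjugate, so all components of general fibers have the same degree with respect to $D$.

In the last two cases, $(-H)^{n-2}\cdot E_i$ is represented by a positive combination of the components of $\Gamma_i$. The statement on degrees now follows from Proposition 5.1.

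Let $d$ be the degree of $-D$ on $\Gamma_0$, and let $x\in\Gamma_0$ be a smooth point of $\Gamma$. The line bundle $\mathcal O_\Gamma(-D)\otimes\mathcal O_\Gamma(-dx)$ has degree zero on every component. It is therefore a point of the finite type group scheme ${\rm Pic}^0(\Gamma)$, and it has finite order because $k=\overline{\mathbb F}_p$. So a power of $\mathcal O_\Gamma(-D)$ has a section vanishing only at $x$. Using two different points $x$ gives the last statement. $\square$

Let $\xi$ be the generic point of $\Gamma_0$. The morphism $\pi$ is an immersion on a dense open subset of $E$, and the $f_j$ are general. So $\xi$ lies on no other $E_i$, both $X$ and $E$ are smooth at $\xi$, and the sections $f_j$ cut $E$ transversally there. Let $t$ be a local equation of $E$ at $\xi$, put $e=\nu(I)$, and write $f_j=t^es_j$. Then $t,s_1,\dots,s_{n-2}$ is a regular system of parameters of $\mathcal O_{X,\xi}$.

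Choose positive integers $N$ and $a$ such that $\mathcal O_\Gamma(-ND)$ is generated by global sections and
$$
(1-2\varepsilon)N\le a<(1-\varepsilon)N .
$$
By Proposition 5.1,
$$
ND-aH\ \text{ has a positive coefficient along every }E_i. \tag{10}
$$
Define the ideal sheaf
$$
\mathfrak b=(f_1,\dots,f_{n-2})^a\,\mathcal O_X+\mathcal O_X(-ND).
$$
Let $X'$ be the normalized blowup of $\mathfrak b$, let $L=\mathfrak b\mathcal O_{X'}$, and let $X_0'$ be the reduced fiber of $X'$ over $y$.

Finally, let $\omega$ be the monomial valuation on $\mathcal O_{X,\xi}$ with
$$
\omega(t)=1,\qquad\omega(s_1)=\cdots=\omega(s_{n-2})=\frac{(N-a)e}{a}.
$$

**Lemma 6.2.** *The line bundle $L|_{X_0'}$ is generated by global sections. If $F$ is a component of $X_0'$ with $(L^{n-1}\cdot F)>0$, then ${\rm ord}_F$ is a multiple of $\omega$.*

*Proof.* At a point $x\in X_0\setminus\Gamma$, some $f_j$ generates $\mathcal O_X(-H)$. By (10), we then have $\mathfrak b_x=\mathcal O_X(-aH)_x$ and
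$$
\mathcal O_X(-ND)_x\subset\mathfrak m_x\mathfrak b_x. \tag{11}
$$

Let $\sigma\in H^0(\Gamma,\mathcal O_\Gamma(-ND))$. Lift $\sigma$ locally on $X$ to a section of $\mathcal O_X(-ND)\subset\mathfrak b$, and restrict the resulting section of $L$ to $X'_0$. The difference of two lifts gives a section of $L$ which vanishes at the points over $\Gamma$. By (11) it vanishes at all other points of $X_0'$ as well. Since $X_0'$ is reduced, the local sections glue to a section $\tilde\sigma\in H^0(X_0',L)$.

At each point of $X_0'$, the sheaf $L$ is generated either by a monomial of degree $a$ in the $f_j$ or by $\mathcal O_X(-ND)$. In the second case the point lies over $\Gamma$ by (11), so some $\tilde\sigma$ generates $L$ there. Thus these monomials and the $\tilde\sigma$ generate $L|_{X_0'}$.

Suppose that $(L^{n-1}\cdot F)>0$. Then these sections map $F$ onto a variety of dimension $n-1$. The monomials alone have an image of dimension at most $n-3$, so some $\tilde\sigma$ is nonzero on $F$. In particular $F$ maps into $\Gamma$.

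The function field of the image of $F$ is algebraic over the field generated by the $n-2$ functions $f_j^a/\tilde\sigma$ and the ratios $\tilde\sigma'/\tilde\sigma$. These ratios are pulled back from $\Gamma$, and they are constant on components of degree zero. Counting transcendence degrees, we find that $F$ dominates $\Gamma_0$ and that the functions $f_j^a/\tilde\sigma$ are algebraically independent over $k(\xi)$.

At $\xi$, the section $\sigma$ lifts to a unit times $t^{Ne}$. Hence the elements $s_j^a/t^{(N-a)e}$ have order zero along $F$, and their residues are algebraically independent over $k(\xi)$. It follows that the initial forms of $t,s_1,\dots,s_{n-2}$ with respect to ${\rm ord}_F$ are algebraically independent over $k(\xi)$. So ${\rm ord}_F$ is monomial in these parameters, with weights proportional to those of $\omega$. $\square$

*Proof of Theorem 1.5.* We use two facts which hold in characteristic $p$. A line bundle on a projective scheme is semiample if it is semiample on the reduced subscheme ([Ke], Lemma 1.4). For a projective morphism of varieties, a line bundle which is semiample on every fiber is relatively semiample ([CT], Theorem 1.1).

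The bundle $L$ is trivial away from $X_0'$. By Lemma 6.2 it is therefore semiample over $Y$. Since $Y$ is normal and affine, there is $j>0$ such that $\mathfrak a=H^0(X',L^j)$ is an $\mathfrak m$-primary ideal with $\mathfrak a\mathcal O_{X'}=L^j$.

The Rees valuations of $\mathfrak a$ are given by the components $F$ of $X'_0$ with $(L^{n-1}\cdot F)>0$. By Lemma 6.2, $\omega$ is the only one. By Lemma 2.1, ${\rm gr}_\omega(R)$ is finitely generated.

We have $\nu\le\omega$ on $\mathcal O_{X,\xi}$, and so on $R$. From the definition of $\mathfrak b$ we get $\omega(\mathfrak a)=jNe$ and $\nu(\mathfrak a)=jae$. Lemma 2.1 now gives
$$
\nu\le\omega\le\frac Na\,\nu\le\frac{\nu}{1-2\varepsilon}.
$$
Let $\mathfrak q$ be a minimal reduction of $\mathfrak a$. It is generated by a system of parameters because $k$ is infinite, and it has the same Rees valuations as $\mathfrak a$. Since $\varepsilon$ is arbitrary, the theorem follows. $\square$

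*Proof of Proposition 1.6.* The ring $S$ is local, since $\nu$ has a unique extension. Let $X^*$ be the normalization of $X$ in $K^*$, and let $E^*$ be the unique prime divisor over $E$. Over a dense open subset of $E$, both $X^*$ and $E^*$ are smooth and $E^*\to E$ is étale.

For general $f_j$, the point $\xi$ lies in this open set, and the preimage of $\Gamma_0$ in $E^*$ is irreducible by Bertini's theorem. So there is a single point $\xi^*$ over $\xi$. Its local ring has regular parameters $t^*,s_1,\dots,s_{n-2}$, where $t$ is a unit times a power of $t^*$.

Every extension of $\omega$ dominates this local ring, and gives these parameters algebraically independent initial forms over $k(\xi^*)$. It is thus monomial, with weights determined by $\omega$. So the extension $\omega^*$ is unique, and the inequalities for $\omega^*$ follow from those for $\omega$ by taking norms.

The Rees valuations of $\mathfrak aS$ extend those of $\mathfrak a$, so $\omega^*$ is the only one. The proof of Lemma 2.1 shows that the Rees algebra of the valuation ideals of $\omega^*$ is finite over the Rees algebra of $\mathfrak aS$, and hence over that of $\mathfrak a$. Therefore ${\rm gr}_{\omega^*}(S)$ is finite over ${\rm gr}_\omega(R)$. $\square$

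## 7. A MacLane approximation theorem in all dimensions

**Lemma 7.1.** *Suppose that $\omega$ is divisorial and $A={\rm gr}_\omega(R)$ is finitely generated. Then for every $\varepsilon>0$ there is a toric valuation $\omega'$ with $\omega\le\omega'\le(1+\varepsilon)\omega$.*

*Proof.* Normalize $\omega$ to have value group $\mathbb Z$. The projective variety $V_1={\rm Proj}\,A$ has the residue field of $\omega$ as its function field. Choose a smooth open subset $U$ of a model such that the center of $\omega$ on $U$ is a smooth divisor $F$, isomorphic to an open subset of $V_1$.

Embed $V_1$ by $A_d$ for a sufficiently divisible $d$. Choose general $G_2,\dots,G_{n-1}\in A_d$, and let $V_j$ be the reduced zero locus of $G_2,\dots,G_j$. By Bertini's theorem, $V_j$ is irreducible and is cut out transversally on $F$. Let $x\in F$ be a point of the curve $C=V_{n-1}$, and choose $G_1\in A_d$ which does not vanish at $x$.

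Take regular parameters $y_1,\dots,y_n$ of $\mathcal O_{U,x}$ such that $y_1$ defines $F$ and $y_j|_F=G_j/G_1$ for $2\le j\le n-1$. For $0\ne g\in R$, let $\theta(g)\in\mathbb N^n$ be the lexicographically smallest exponent in the expansion of $g$ in $k[[y_1,\dots,y_n]]$. Its first coordinate is $\omega(g)$, and it depends only on the initial form of $g$ in $A$. We show that the semigroup $\Sigma=\theta(R\setminus0)$ is finitely generated.

Since ${\rm Pic}^0(C)(k)$ is a torsion group, there are $j_0>0$ and $G_n\in A_{j_0d}$ such that $G_n|_C$ vanishes only at $x$. With $\mathbf e_n$ the last unit vector,
$$
\theta(G_n)=j_0\big(\theta(G_1)+(\deg C)\mathbf e_n\big).
$$
Let $0\ne G\in A_{jd}$. Work on the normalizations of $V_1,\dots,V_{n-1}$. Successively divide by the largest possible power $G_i^{a_i}$ and restrict to $V_i$, for $i=2,\dots,n-1$. This produces a nonzero section of $\mathcal O(j')$ on the normalization of $C$, where $j'=j-\sum a_i$. Its order $a_n$ at $x$ satisfies $0\le a_n\le j'\deg C$, and
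$$
\theta(G)=j'\theta(G_1)+\sum_{i=2}^{n-1}a_i\theta(G_i)+a_n\mathbf e_n .
$$
Thus $\Sigma$ lies in the cone spanned by its elements $\theta(G_1),\dots,\theta(G_n)$, and so it is finitely generated.

Let $g_1,\dots,g_b\in\mathfrak m$ have $\theta$-values generating $\Sigma$. Choose rationally independent weights $w=(1,w_2,\dots,w_n)$ with $1\gg w_2\gg\cdots\gg w_n>0$. By Dickson's lemma we can do this so that, for each $i$, the monomial $y^{\theta(g_i)}$ has the least weight among those occurring in $g_i$, and $w\cdot\theta(g_i)\le(1+\varepsilon)\omega(g_i)$. Let $\omega'$ be the monomial valuation with weights $w$. For $0\ne g\in R$ we have
$$
\omega(g)\le\omega'(g)\le w\cdot\theta(g)\le(1+\varepsilon)\omega(g).
$$

For each $\gamma\in\Sigma$, choose a monomial $M_\gamma$ in the $g_i$ with $\theta(M_\gamma)=\gamma$. The $M_\gamma$ with $\gamma_1<\lambda$ form a $k$-basis of $R/\mathcal P_\lambda(\omega)$, and their monomials of least weight are the distinct monomials $y^\gamma$. Expanding $g$ in this basis with $\lambda>\omega'(g)$ shows that its monomial of least weight is $y^\gamma$ for some $\gamma\in\Sigma$. Hence ${\rm gr}_{\omega'}(R)=k[\Sigma]$. $\square$

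*Proof of Theorem 1.4.* For divisorial $\nu$, statement 1 follows from Theorem 1.5 and Lemma 7.1 after rescaling.

Suppose that $\nu$ is Abhyankar. By Theorem 1.1 of [KK], $\nu$ dominates a regular local ring of $K$, essentially of finite type over $k$ and containing $R$, which has regular parameters with rationally independent values. So $\nu$ is monomial in these parameters. Lowering the weights slightly to rational numbers gives a divisorial valuation $\nu'$ with $(1-\varepsilon/2)\nu\le\nu'\le\nu$. Statement 1 for $\nu'$, with $\varepsilon/2$, gives statement 1 for $\nu$.

Now let $\nu$ be arbitrary. We first show that for each finite set $\Lambda\subset R\setminus0$ and each $0<\eta<1$, there is a toric valuation $\omega$ such that
$$
\omega\le\big(1-\tfrac\eta3\big)\nu\quad\text{on }R,\qquad\omega(g)\ge(1-\eta)\nu(g)\quad\text{for }g\in\Lambda. \tag{12}
$$
By Theorem 4.1 of [dJ], there is a smooth alteration of $Y$ on which the product of the elements of $\Lambda$ has strict normal crossings. Extend $\nu$ to its function field, and let $\mathcal O$ be the local ring at the center. It has regular parameters $z_i$ in which each element of $\Lambda$ is a unit times a monomial.

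Give $z_i$ a rational weight between $(1-\eta/3)\nu(z_i)$ and $\nu(z_i)$. The resulting monomial valuation is divisorial, and it is at most $\nu$ on $\mathcal O$. Its restriction $\nu'$ to $K$ is divisorial, satisfies $\nu'\le\nu$, and satisfies $\nu'\ge(1-\eta/3)\nu$ on $\Lambda$. Statement 1, applied to $(1-\eta/3)\nu'$ with $\varepsilon=\eta/3$, gives (12).

The ring $R$ is countable, so we may enumerate its nonzero elements. We construct the $\omega_j$ inductively, each satisfying (12) for some $\eta_j$. Given $\omega_j$, choose $g_1,\dots,g_b\in\mathfrak m$ whose initial forms generate ${\rm gr}_{\omega_j}(R)$. Let $\Lambda$ consist of these elements and the first $j$ elements of $R\setminus0$. Let $\omega_{j+1}$ be given by (12) with $\eta_{j+1}=\eta_j/3$. Then $\omega_j(g)\to\nu(g)$ for every $g$, and $\omega_{j+1}(g_i)\ge\omega_j(g_i)$ for all $i$.

It remains to check that $\omega_j\le\omega_{j+1}$ on $R$. Let $0\ne g\in R$ and $\lambda>0$. The value semigroup of $\omega_j$ has finitely many elements below $\lambda$. So we can write $g=g'+g''$, where $g'$ is a $k$-linear combination of monomials in the $g_i$ of $\omega_j$-value at least $\omega_j(g)$, and $\omega_j(g'')\ge\lambda$.

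We have $\omega_{j+1}(g')\ge\omega_j(g)$. By construction $\omega_j$ is bounded above by a divisorial valuation, so (1) shows that $\omega_{j+1}(g'')\to\infty$ as $\lambda\to\infty$. Thus $\omega_{j+1}(g)\ge\omega_j(g)$. $\square$
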